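# Optimal Tree Embeddings by Flooding the Minimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blelloch, Gu and Sun showed that a dominating tree with expected stretch $O(\log n)$ can be sampled from any positively weighted graph in $O(m\log n)$ time with high probability. We give a short, self-contained proof. We flood the minimum of a random ranking through the graph, label each edge by the last random checkpoint at which it carries a message, and run Kruskal's algorithm on the labels. The number of messages per edge bounds both the stretch and the running time. We need no shortest-path subroutine, heap or graph contraction. The weights are arbitrary, and the time bound holds in the worst case.

## 1. Introduction

Let $G=(V,E)$ be a connected undirected graph with $n\ge2$ vertices, $m$ edges, weights $w:E\to(0,\infty)$ and shortest-path metric $d_G$. Loops and heavier parallel edges can be discarded in linear time, so we assume that $G$ is simple. Write $H_n=1+\frac12+\dots+\frac1n$.

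**Theorem.** *There is a randomized algorithm that always runs in $O(m\log n)$ time and outputs a weighted tree $T$ with leaf set $V$ such that, for all $u,v\in V$,*
$$d_G(u,v)\le d_T(u,v)\quad\text{always},\qquad\text{and}\qquad \mathbb E\,d_T(u,v)\le 48(H_n+1)\,d_G(u,v).$$

This implies the main theorem of Blelloch, Gu and Sun [BGS]. As there, we work on a RAM where arithmetic, comparisons and the integer part of a polynomially bounded number take constant time. So does drawing a uniform integer from a polynomially bounded range. If the weights are integers that fit in a word, every number we use is a fraction that fits in $O(1)$ words.

### Previous results

Bartal [Bar] obtained expected stretch $O(\log^2 n)$ and showed that $\Omega(\log n)$ is necessary. Fakcharoenphol, Rao and Talwar [FRT] achieved $O(\log n)$. Mendel and Schwob [MS] sampled such a tree in $O(m\log^3 n)$ expected time. We know of two routes to time $O(m\log n)$.

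* **Blelloch, Gu and Sun [BGS]** obtain the bound with high probability, for arbitrary weights. They speed up Cohen's $O(m\log n+n\log^2 n)$ algorithm for least-element lists [Coh]. They design an approximate priority queue based on a tree of buckets and table lookup, and split the weight range into contracted subproblems. They then adapt the FRT analysis to approximate distances and assemble the tree with a compressed trie and hashing.

* **Kyng, Probst Gutenberg and Rieder [KPR]** give the simplest previous construction we know. It is stated for polynomially bounded weights. It computes a random-shift decomposition [MPX] at each of $\Theta(\log n)$ scales and takes common refinements. The stretch analysis combines a ball-growing argument, tail estimates for exponential shifts and a lemma of [MPX]. Each scale calls a shortest-path routine, so the time bound also needs a linear-time routine, such as Thorup's [Tho].

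### What is new

Our contribution is the proof, which rests on two observations.

1. **All $n$ searches can share one clock.** If they run simultaneously, we can afford to scan a plain array of $O(m\log n)$ buckets once. That many buckets suffice for arbitrary weights. This replaces both the fast shortest-path machinery and the reduction of the weight range.

2. **The tree can be read off the messages in transit.** Two neighbours can disagree about the minimum only while a message is travelling between them. So the message count, which we need for the running time anyway, also bounds the stretch. This argument is unaffected by rounding.

The proof invokes no result on embeddings, decompositions or shortest paths. As in [BGS], the output is not exactly the FRT distribution. We use $O(m\log n)$ space, and we do not treat the separate results of [BGS] on approximate shortest paths and Ramsey partitions.

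### Borrowed ideas

Random ranks with random radii come from [CKR, FRT], and Lemma 2 recasts their harmonic-sum argument. The successive minima seen by a vertex form a least-element list [Coh]. Khan et al. [KKMPT] compute these lists by message passing and derive FRT trees from them. Flooding an extremum, with its harmonic message count, appears in leader election [CR], and the distribution of records is classical [Rén].

The bucket array is Dial's [Dia]. Rounding by scale, so that an edge matters at only $O(\log n)$ scales, is standard [KS, MS]. Rounding arrival times downward is used in [BGS]. Building an ultrametric from a minimum spanning tree appears in [HM].

## 2. The algorithm

Here is the idea. Rank the vertices at random. Whenever a vertex hears of a vertex ranked lower than any it knew, it tells its neighbours. A message takes time $w(e)$ to cross edge $e$.

Each vertex speaks $H_n$ times in expectation, so the ends of $e$ disagree for expected total time at most $2H_nw(e)$. Vertices that agree at time $t$ are within distance $2t$ of each other. We therefore cut, at one random time in each interval $[r,2r)$, the edges that are carrying a message. To simulate this quickly, we round times down to a small set of ticks.

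### The clock

Call a number *relevant* if it lies in $[w(e),\,n\,w(e)]$ for some edge $e$. Let $r_1$ be the least relevant number. Let $r_{i+1}$ be the least relevant number that is at least $2r_i$, for as long as one exists. The *epochs* $I_i=[r_i,2r_i)$ are disjoint and cover all relevant numbers. Put
$$E_i=\{e\in E:\ r_i/n\le w(e)<2r_i\}.$$
This set is nonempty because $r_i$ is relevant.

Cut $I_i$ into $|E_i|$ equal half-open *slots*. The *ticks* are $0$ and the left endpoints of all slots. The $r_i$ at least double at each step, so an edge belongs to at most $\log_2n+2$ of the sets $E_i$. Hence there are $O(m\log n)$ ticks.

Let $\rho(x)$ be the largest tick that is at most $x$. The function $\rho$ is nondecreasing, and for every tick $t$ and edge $e$,
$$t\le\rho(t+w(e))\le t+w(e).\tag{1}$$

### The three steps

**Step 1: flood.** Choose a uniformly random ranking $\pi:V\to\{1,\dots,n\}$. Each vertex stores a *leader*, initially undefined. Start with one message to each vertex $v$, carrying $v$ itself and due at time $0$. Deliver messages in order of due time, breaking ties by order of sending, until none remain.

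> When $s$ is delivered to $v$ at time $t$, and $v$ has no leader or has a leader of rank greater than $\pi(s)$, then $v$ *accepts* $s$. It makes $s$ its leader and sends $s$ along every incident edge $e$, due at time $\rho(t+w(e))$. Otherwise $v$ ignores the message.

Vertices and adjacency lists are scanned in input order, which does not depend on $\pi$.

**Step 2: label.** In each epoch $I_i$ choose a uniformly random tick $\theta_i$, its *checkpoint*, independently of $\pi$. An edge is *busy at $\theta_i$* if some message on it has sending time $t$ and due time $t'$ with $t\le\theta_i<t'$. Set
$$\ell(e)=\max\bigl(\{w(e)\}\cup\{r_i: e\text{ is busy at }\theta_i\}\bigr).$$

**Step 3: merge.** Start with each vertex as a one-node tree at height $0$. Scan the edges in order of increasing label, as in Kruskal's algorithm. If the ends of $e$ lie in different trees, make the two roots children of a new node at height $12\,\ell(e)$. Output the final tree $T$, in which the length of an edge is the difference between the heights of its ends.

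## 3. Four lemmas

Let $X_v$ be the number of times that $v$ accepts.

**Lemma 1 (few messages).** $\mathbb E\,X_v=H_n$ and $\mathbb E\,2^{X_v}=n+1$.

*Proof.* Consider the *full flood*, which is Step 1 except that a vertex forwards every $s$ the first time it receives it, whatever its rank. This process does not depend on $\pi$. By (1), time never decreases. Since $\rho$ is nondecreasing, messages sent along an edge in one direction arrive in the order in which they were sent.

In the full flood, call a delivery of $s$ to $v$ a *record* if $s$ has smaller rank than everything delivered to $v$ before. Call a message *superfluous* if it is sent in response to a non-record. The delivery of a superfluous message is never a record. Indeed, its sender had already received a vertex of smaller rank and sent it along the same edge, and that message arrives first.

Now run the two floods side by side. We maintain two invariants:

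* the pending messages of Step 1 are the non-superfluous pending messages of the full flood, in the same order;
* the leader of each vertex is the lowest-ranked vertex it has received in the full flood.

Delivering a superfluous message changes no minimum and creates only superfluous messages, so Step 1 waits. Any other delivery occurs in both floods. If it is a record, Step 1 accepts it and both floods send the same messages. If it is not, Step 1 ignores it and the full flood sends only superfluous messages. Thus the invariants hold, and the acceptances are exactly the records.

Let $s_1,\dots,s_n$ be the order in which $v$ first receives the vertices in the full flood. Then $X_v$ counts the indices $k$ for which $\pi(s_k)$ is the least of $\pi(s_1),\dots,\pi(s_k)$. The order $s_1,\dots,s_n$ does not depend on $\pi$. So the relative rank of $\pi(s_k)$ among the first $k$ values is uniform on $\{1,\dots,k\}$, independently for different $k$, because permutations correspond bijectively to sequences of relative ranks. Therefore
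$$\mathbb E\,X_v=\sum_{k=1}^n\frac1k=H_n,\qquad \mathbb E\,2^{X_v}=\prod_{k=1}^n\Bigl(1+\frac1k\Bigr)=n+1.\qquad\square$$

**Lemma 2 (small labels).** $\mathbb E\,\ell(e)\le(2H_n+1)\,w(e)$ *for every edge $e$.*

*Proof.* Fix $\pi$, and consider a message on $e=uv$ that is sent at $t$ and due at $t'$. Both times are ticks, so $[t,t')\cap I_i$ is a union of slots. Since $I_i$ has length $r_i$, (1) gives
$$\sum_i r_i\Pr[t\le\theta_i<t']=\sum_i\operatorname{length}\bigl([t,t')\cap I_i\bigr)\le t'-t\le w(e).$$
The edge carries $X_u+X_v$ messages. Bounding the maximum in $\ell(e)$ by a sum, we get
$$\mathbb E[\ell(e)\mid\pi]\le(1+X_u+X_v)\,w(e).$$
Now apply Lemma 1. $\square$

**Lemma 3 (the clock is accurate).**

(a) *If a message is sent on $e$ at time $t$, then $t+w(e)$ lies in an epoch.*

(b) *If $v$ accepts $s$ before time $2r_i$, then $d_G(s,v)\le6r_i$.*

*Proof.* Tracing a message back through the acceptances that caused it gives its *route*, a walk that starts at the vertex it carries. No vertex accepts the same vertex twice. So a route has at most $n$ edges, and the route of an accepted message is a simple path.

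(a) Let $W$ be the largest weight on the route, including $e$. Times are rounded down, so $t+w(e)\le nW$. The message on the heaviest edge was due no earlier than $\rho(W)$, and due times do not decrease along the route. Hence $t+w(e)\ge\rho(W)$. Finally, $[\rho(W),W]$ lies in the epoch containing $W$, and every number in $[W,nW]$ is relevant.

(b) If an edge $e$ of the route is entered at time $t$, define its *loss* as $t+w(e)-\rho(t+w(e))$. The length of the route is the acceptance time plus the sum of the losses. By (a), each $t+w(e)$ lies in a slot of some epoch $I_j$. The left endpoint of that slot is at most the acceptance time, so $j\le i$.

Fix $j$, and consider the edges of the route with $t+w(e)\in I_j$. They all have weight less than $2r_j$, so they are of two kinds.

* Edges in $E_j$. There are at most $|E_j|$ of them, and each loses at most the slot length $r_j/|E_j|$.
* Edges of weight less than $r_j/n$. There are fewer than $n$ of them, and by (1) each loses at most its weight.

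Together they lose at most $2r_j$. So the route has length at most $2r_i+\sum_{j\le i}2r_j\le6r_i$. $\square$

**Lemma 4 (small labels imply small distance).** *If $u\ne v$ are joined by a simple path whose labels are all at most $L$, then $d_G(u,v)\le24L$.*

*Proof.* Let $W\le L$ be the largest weight on the path. If $nW<2L$, the path itself has length less than $2L$. Otherwise $2L$ is relevant, so it lies in some epoch $I_i$, and $L<r_i\le2L$. Hence no edge of the path is busy at $\theta_i$.

Pause the flood when all messages due at or before $\theta_i$ have been delivered. No message is pending on any edge $xy$ of the path. So each of $x$ and $y$ has received the other's current leader, and their leaders are equal. Thus $u$ and $v$ have the same leader $s$, which both accepted by time $\theta_i<2r_i$. By Lemma 3(b),
$$d_G(u,v)\le d_G(s,u)+d_G(s,v)\le12r_i\le24L.\qquad\square$$

## 4. Proof of the theorem

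**Domination.** Let $u\neq v$, and let $L$ be the label of the edge that first puts them in the same tree in Step 3. Then $d_T(u,v)=24L$. The edges scanned up to that point have labels at most $L$ and contain a path from $u$ to $v$. Lemma 4 gives $d_G(u,v)\le d_T(u,v)$.

**Stretch.** Once an edge $e=xy$ has been scanned, its ends are in the same tree. So $d_T(x,y)\le24\,\ell(e)$. Summing along a shortest path from $u$ to $v$, the triangle inequality in $T$ and Lemma 2 give
$$\mathbb E\,d_T(u,v)\le24(2H_n+1)\,d_G(u,v).$$

**Running time.** Sort the edges by weight. We have $r_{i+1}=\max(2r_i,W)$, where $W$ is the least weight with $nW\ge2r_i$. Each $E_i$ is an interval of the sorted list, and both ends of this interval move only to the right as $i$ grows. So one sweep builds the clock and records the epoch of every weight, in $O(m\log n)$ time.

For Step 1, keep a first-in-first-out list for each tick, and empty the lists in order. To send a message we must find the slot of $x=t+w(e)$. The number $y=\max(t,w(e))$ lies in a known epoch $I_j$, and $y\le x\le2y<4r_j$. By Lemma 3(a), $x\in I_k$ for $k=j$ or $k=j+1$. Its slot in that epoch has index $\lfloor(x-r_k)|E_k|/r_k\rfloor$. Each message therefore costs $O(1)$ time.

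For Step 2, consider a message sent at $t$ and due at $t'\in I_k$. Only the last checkpoint strictly before $t'$ needs to be compared with $t$. If it exists, it is $\theta_k$ or $\theta_{k-1}$. This again costs $O(1)$ per message. Step 3 is Kruskal's algorithm and takes $O(m\log n)$ time.

The total time is
$$O\Bigl(m\log n+\sum_v\deg(v)X_v\Bigr).$$
For any $c>0$, Lemma 1, Markov's inequality for $2^{X_v}$ and a union bound give
$$\Pr\bigl[\max_vX_v\ge(c+3)\log_2n\bigr]\le n(n+1)\,n^{-c-3}\le n^{-c}.\tag{2}$$
So the time is $O(m\log n)$ with high probability. This already proves the theorem of [BGS].

**Worst-case time.** If some vertex accepts at least $4\log_2n$ times, abandon the flood and run Step 3 with the labels $\ell(e)=n\,w(e)$. The time is now always $O(m\log n)$. Lemma 4 still holds for these labels, since a simple path with labels at most $L$ has length at most $L$.

By (2), the flood is abandoned with probability at most $1/n$. This adds at most $w(e)$ to the bound of Lemma 2. The expected stretch is therefore at most $24(2H_n+2)=48(H_n+1)$. $\blacksquare$
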